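\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\T{\mathbb T}\def\R{\mathbb R}\def\C{\mathbb C}
\def\cP{\mathcal P}\def\cG{\mathcal G}\def\cW{\mathcal W}\def\cH{\mathcal H}
\def\a{\alpha}\def\ep{\varepsilon}\def\ph{\varphi}
\def\tr{\operatorname{tr}}\def\dist{\operatorname{dist}}\def\Id{\mathrm{Id}}
\def\ti{\widetilde}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of coexistence]{A short proof of the coexistence of ac and pp spectrum for peaky potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bjerkl\"ov and Krikorian on the coexistence of absolutely continuous and pure point spectrum for analytic ``peaky'' potentials and frequencies near a rational number. Apart from textbook facts, it uses only the localization theorem of Bourgain and Goldstein. We also show that the rational number must not be an integer.
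\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Quasi-periodic Schr\"odinger operators}
A continuous potential $V$ on $\T=\R/\Z$, a frequency $\a$ and a phase $x$ determine the operator
$$(H_{V,\a,x}u)_n=u_{n+1}+u_{n-1}+V(x+n\a)u_n$$
on $\ell^2(\Z)$. Let $\mu_{V,\a,x}$ be the mean of the spectral measures of $\delta_0$ and $\delta_1$. Its support is the spectrum, which for irrational $\a$ is the same for all $x$. The spectrum has \emph{disjoint ac and pp components} if there are disjoint open intervals $I_{ac}$ and $I_{pp}$, both charged by $\mu_{V,\a,x}$, on which this measure is respectively absolutely continuous (ac) and pure point (pp).

For analytic potentials and typical frequencies, the spectrum is ac at small coupling (Eliasson \cite{E}) and pp at large coupling (Bourgain and Goldstein \cite{BG}). Operators that show both behaviors are harder to find. Examples of mixed behavior were given by Fedotov and Klopp \cite{FKl} in the continuum, by Bourgain \cite{Bo} with two frequencies, and by Bjerkl\"ov \cite{Bj}, Zhang \cite{Zh} and Avila \cite{A-glob} with one frequency. Bjerkl\"ov and Krikorian \cite{BK} found a robust mechanism: a potential with one narrow peak, and a frequency close to a rational number. Our purpose is to simplify the proof of their main theorem.

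\subsection{Main results}
We keep the notation of \cite{BK}. A smooth function $V\ge0$ on $\T$ is in $\cP^\infty$ if its support is not all of $\T$, it reaches its maximum $K(V)$ at a single point, and it has no other critical point in the interior of its support. The support is then an arc, of length $L(V)$. The real analytic functions $\ti V$ with $\|\ti V-V\|_{C^s}<\ep$ form the set $\cP^\omega(V;s,\ep)$. Put
\begin{align*}
DC(\gamma)&=\{\a:\ \dist(k\a,\Z)\ge\gamma k^{-2}\text{ for all integers }k\ne0\},\\
D_{p/q}(\eta)&=(p/q-\eta,\,p/q+\eta)\cap DC(\eta^2).
\end{align*}
For $\eta<1/2$ the last set has measure at least $2\eta-2\eta^2\sum_{k\ge1}k^{-2}>0$.

\begin{Main}\label{A}
Let $q\ge2$, and let $V\in\cP^\infty$ satisfy $K(V)>2$ and $L(V)<1/q$. There is $\ep>0$ with the following property. For every $\ti V\in\cP^\omega(V;1,\ep)$ and every small enough $\eta>0$, the spectrum of $H_{\ti V,\a,0}$ has disjoint ac and pp components for Lebesgue almost every $\a\in\bigcup_{p=1}^{q-1}D_{p/q}(\eta)$.
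\end{Main}

This is Theorem A of \cite{BK} (we refer throughout to the arXiv version), with $K(V)>2$ in place of $K(V)>10$, and with $C^1$ in place of $C^{s_0}$ for a large $s_0$. The number $\eta$ is not quantified in their statement. In their proof it has to be small in terms of $\ti V$, because the strip of analyticity of $\ti V$ enters \cite[\S4]{BK}. The same is true here.

Their statement also lets $p=0$, and hence $q=1$. Their proof does not cover this case, and the conclusion is in fact false there.

\begin{Main}\label{B}
Let $V(x)=f(\cos2\pi x)$ be in $\cP^\infty$, with $f$ smooth and nondecreasing on $[-1,1]$ and $K(V)>4$. For all $s\in\N$ and $\ep>0$ there is $\ti V\in\cP^\omega(V;s,\ep)$ such that the whole spectrum of $H_{\ti V,\a,0}$ is pp for almost every $\a$ in a neighborhood of $0$.
\end{Main}

Such $V$ can be as high and as narrow as we like, so $p=0$ has to be left out for every $q$. Theorem \ref{B} plays no part in the proof of Theorem \ref{A}.

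\subsection{Cocycles and the method of proof}
As in \cite{BK}, we look at the trace $t(x)$ of the transfer matrix over one period at frequency $p/q$. We find one energy at which $|t|<2$ everywhere, and one at which $t$ crosses $[-2,2]$ transversally.

The first energy produces the ac component, and this is where most of the work in \cite{BK} lies. They iterate the ``cheap trick'' of \cite{FKr,AFK} with $C^r$ estimates and apply a quantitative reducibility theorem. They then select a good energy, using the continuity of the rotation number at rational frequencies, a Lipschitz estimate and an inequality of Deift and Simon. Finally they appeal to an extension of Eliasson's spectral theorem to the smooth category.

We solve instead the scalar Riccati equation
$$m(x+\a)+1/m(x)=E-V(x)$$
up to an exponentially small error, in one step. Translation by $\a$ is not close in operator norm to translation by $p/q$. It becomes close if we let it act only on the Fourier modes $|k|\le c/|\a-p/q|$ and translate the other modes by $p/q$. The ordinary implicit function theorem then solves the modified equation, and by analyticity the modification is exponentially small. This puts a whole interval of energies into Eliasson's perturbative regime. No energy has to be selected and no rotation number appears. So that nothing is hidden in the form of Eliasson's theorem that we use, we prove it in the Appendix.

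The second energy produces the pp component. Here we need only a cone estimate on one complex circle and one convexity inequality.

\subsection{On the origin of the ideas}
The two conditions on $t$, the trace formula of Section \ref{s5} and the strategy of Section \ref{s4} come from \cite{BK}. That strategy goes back to Avila \cite{A-glob}. Truncation at the order $1/|\a-p/q|$ is familiar from exponentially accurate averaging \cite{N}. Hou and You \cite{HY} use the implicit function theorem to remove nonresonant modes near a constant, and Avila \cite{A-ar} conjugates periodic cocycles to rotations by means of an eigenvector. We have not seen the modified translation used before.

The Appendix follows the scheme of Eliasson \cite{E} and Moser and P\"oschel \cite{MP}, together with the Borel--Cantelli argument of Avila \cite{A-ac}; see also \cite{Z,C}. We shorten it by counting resonant energies with a finite matrix instead of the rotation number.

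One can also obtain ac spectrum from Avila's global theory and his almost reducibility theorem. In this way Wang, Xia, You, Zheng and Zhou \cite{W} locate the mobility edge for the explicit potentials in the second theorem of \cite{BK}. These tools are much deeper than Theorem \ref{A}, and we do not use them.

\section{Criteria for ac and pp spectrum}

\subsection{Background}
From now until Section \ref{s5}, $V$ is real analytic. Let
$$S_W=\begin{pmatrix}W&-1\\1&0\end{pmatrix},\qquad R_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},$$
$$A^{(n)}_{\a,E}(z)=S_{E-V}(z+(n-1)\a)\cdots S_{E-V}(z).$$
We write $\|\cdot\|_h$ for the supremum norm on the strip $|\Im z|\le h$. Let $\cG_h$ be the group of $SL(2,\C)$-valued maps $B$ that are continuous on this strip, holomorphic inside it, real on $\R$, and satisfy $B(\cdot+1)=\pm B$. Conjugation over the rotation by $\a$ is written
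$$A^B=B(\cdot+\a)^{-1}AB.$$
It preserves $1$-periodicity of $A$.

If $V$ is holomorphic near the strip $|\Im z|\le h$, we set, for $|y|\le h$,
$$LE(\a,E,y)=\lim_{n\to\infty}\frac1n\int_\T\log\|A^{(n)}_{\a,E}(x+iy)\|\,dx .$$
This function is nonnegative and even in $y$. It is convex in $y$ because the integrand is subharmonic. Its value at $y=0$ is the Lyapunov exponent.

Given a fraction $r=p/q$ in lowest terms and an energy $E_0$, the \emph{period map} and its trace are
$$\Phi=A^{(q)}_{r,E_0},\qquad t=\tr\Phi .$$

\subsection{Criterion for ac spectrum}
The following is Eliasson's theorem with an explicit dependence on the Diophantine constant. The exponents are of no importance.

\begin{theo}\label{El}
There is $\gamma_0>0$ with the following property. Let $0<\gamma\le\gamma_0$, let $\a\in DC(\gamma)$, and let $I$ be a bounded interval. Suppose that for each $E\in I$ there are $B\in\cG_\gamma$ and $\theta\in\R$ with
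$$\|B\|_\gamma\le\gamma^{-2},\qquad\|S_{E-V}^B-R_\theta\|_\gamma\le\gamma^{900}.$$
Then $\mu_{V,\a,x}$ is ac on $I$ for every $x$.
\end{theo}

The proof is in the Appendix.

\subsection{Criterion for pp spectrum}
We quote the following theorem, in the same form as \cite{BK} does. For the version restricted to an interval of energies, see \cite[Theorem 10.1 and the remarks after it]{Bo-book}.

\begin{theo}[Bourgain--Goldstein \cite{BG}]\label{BG}
Let $I$ and $J$ be open intervals such that $LE(\a,E,0)>0$ for all $E\in I$ and all irrational $\a\in J$. Then $\mu_{V,\a,0}$ is pp on $I$ for almost every $\a\in J$.
\end{theo}

\subsection{Locating the spectrum}
\begin{lem}\label{loc}
Suppose that $|t(x_0)|\le2$ for some $x_0\in\T$, and let $I\ni E_0$ be a bounded open interval. Then $\mu_{V,\a,0}(I)>0$ for all irrational $\a$ close to $r$.
\end{lem}

\begin{proof}
The energy $E_0$ lies in the spectrum of the periodic operator $H_{V,r,x_0}$. So some finitely supported unit vector $u$ satisfies $\|(H_{V,r,x_0}-E_0)u\|<\dist(E_0,\R\setminus I)$. The inequality persists when $r$ is replaced by a nearby $\a$. Hence the spectrum of $H_{V,\a,x_0}$, which equals that of $H_{V,\a,0}$, meets $I$.
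\end{proof}

\section{Totally elliptic period maps}\label{s3}

\begin{theo}\label{ac}
Suppose that $|t|<2$ on $\T$. There is an open interval $I\ni E_0$ such that $\mu_{V,\a,x}$ is ac on $I$ for all small enough $\eta$, all $\a\in D_{p/q}(\eta)$ and all $x$.
\end{theo}

This will follow from a normal form that needs no arithmetic condition. In this section, constants depend only on $V$, $r$ and $E_0$.

\begin{prop}\label{nf}
Suppose that $|t|<2$ on $\T$. There are $c>0$ and a bounded open interval $I\ni E_0$ with the following property. If $E\in I$ and $\delta=|\a-r|>0$ is small enough, there are $B\in\cG_\delta$ and $\theta\in\R$ with
$$\|B\|_\delta=O(1),\qquad\|S^B_{E-V}-R_\theta\|_\delta=O(e^{-c/\delta}).$$
\end{prop}

The next three subsections prove the proposition. We write $\tau_\beta f=f(\cdot+\beta)$.

\subsection{The periodic solution}
The elliptic matrix $\Phi(x)$ has a unique fixed point $m_0(x)$ in the upper half-plane, and $m_0$ is analytic. Since $(\tau_r\Phi)\,S_{E_0-V}=S_{E_0-V}\,\Phi$, uniqueness gives
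$$\tau_rm_0+1/m_0=E_0-V .$$
Equivalently, $S_{E_0-V}\binom{m_0}{1}=m_0\binom{\tau_rm_0}{1}$. Therefore $\lambda=\prod_{j=0}^{q-1}\tau_{jr}m_0$ is an eigenvalue of $\Phi$, and $\lambda^2\ne1$ on $\T$.

Fix $h>0$ so small that $V$, $m_0$ and $1/(1-\lambda^2)$ are holomorphic near the strip $|\Im z|\le h$, with $\Im m_0>0$ there. These functions, and $1/m_0$, belong to the Banach algebra $\cW$ of $1$-periodic functions with norm
$$|f|_{\cW}=\sum_k|\hat f(k)|e^{2\pi h|k|}\ \ge\ \|f\|_h .$$

\subsection{Modifying the translation}
Consider the equation
\begin{equation}\label{ric}
Tm+1/m=E-V
\end{equation}
for $m\in\cW$. Its parameters are $E\in\R$ and a bounded operator $T$ on $\cW$. It holds at $(T,E,m)=(\tau_r,E_0,m_0)$. There, the derivative of the left side with respect to $m$ is
$$\tau_r-m_0^{-2}=-m_0^{-2}(1-U),\qquad U=m_0^2\,\tau_r .$$
Now $U^q$ is multiplication by $\lambda^2$. So $1-U^q$ is invertible, and hence so is its factor $1-U$. By the implicit function theorem there are $\kappa\in(0,1/q)$ and $c_0>0$ such that, whenever $\|T-\tau_r\|<\kappa$ and $|E-E_0|<\kappa$, equation \eqref{ric} has a solution with
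\begin{equation}\label{bounds}
|m|_\cW=O(1),\qquad\Im m(z)\ge c_0\quad\text{for }|\Im z|\le h .
\end{equation}

Take $I=(E_0-\kappa,E_0+\kappa)$ and $N=\kappa/(8\delta)$. Let $T$ multiply the $k$-th Fourier coefficient by $e^{2\pi ik\a}$ if $|k|\le N$, and by $e^{2\pi ikr}$ if $|k|>N$. Then $\|T-\tau_r\|\le2\pi N\delta<\kappa$, so each $E\in I$ has a solution $m$ as above. Put $n=E-V-1/m=Tm$. The operators $T$ and $\tau_\a$ agree on the modes $|k|\le N$, so
\begin{equation}\label{err}
\|n-\tau_\a m\|_{h/2}\le2e^{-\pi hN}|m|_\cW=O(e^{-c/\delta}),\qquad c=\pi h\kappa/8 .
\end{equation}

\subsection{The conjugacy}
Write $m^*(z)=\overline{m(\bar z)}$, and define
$$a=\frac{m+m^*}2,\qquad b=\frac{m-m^*}{2i},\qquad\ph=\frac{\log m-\log m^*}{2i},$$
$$P[m]=\frac1{\sqrt b}\begin{pmatrix}a&-b\\1&0\end{pmatrix},$$
with principal branches. By \eqref{bounds} we have $\Re b\ge c_0$ on the strip. Thus $P[m]\in\cG_h$, and $\|P[m]\|_h$ and $\|\ph\|_h$ are $O(1)$. By \eqref{err}, $P[n]$ is defined on $|\Im z|\le h/2$ and differs there from $\tau_\a P[m]$ by $O(e^{-c/\delta})$.

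On the real axis $\ph=\arg m$ and $\Im n=\Im m/|m|^2$. Hence
$$S_{E-V}\,(\Im m)^{-1/2}\binom m1=e^{i\ph}\,(\Im n)^{-1/2}\binom n1 .$$
The real and imaginary parts of this identity say that $S_{E-V}P[m]=P[n]R_\ph$, and this extends to the strip by analyticity. Consequently
\begin{equation}\label{rot}
\|S_{E-V}^{P[m]}-R_\ph\|_{h/2}=O(e^{-c/\delta}).
\end{equation}

It remains to make the angle constant. Let $0<|k|\le N$, so that $|k|\delta\le1/(8q)$. If $q$ divides $k$, then $\dist(k\a,\Z)=|k|\delta$. Otherwise $\dist(k\a,\Z)\ge1/(2q)$. In both cases the distance is at least $\delta$. The trigonometric polynomial
$$w(z)=\sum_{0<|k|\le N}\frac{\hat\ph(k)}{e^{2\pi ik\a}-1}\,e^{2\pi ikz}$$
is real on $\R$. Since $\hat\ph(k)=O(e^{-2\pi h|k|})$, it satisfies
$$\|\ph-\tau_\a w+w-\hat\ph(0)\|_{h/2}=O(e^{-c/\delta}),\qquad\|w'\|_{h/2}=O(1/\delta).$$
The second bound gives $\Im w=O(1)$ for $|\Im z|\le\delta$, so $\|R_{\pm w}\|_\delta=O(1)$. By \eqref{rot}, Proposition \ref{nf} holds with $B=P[m]R_w$ and $\theta=\hat\ph(0)$. \qed

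\subsection{Proof of Theorem \ref{ac}}
Let $\a\in D_{p/q}(\eta)$ and put $\gamma=\eta^2/q^3$. Then $\a\in DC(\gamma)$, and the Diophantine condition for $k=q$ gives $\gamma\le\delta<\eta$. For small $\eta$ we have $O(1)\le\gamma^{-2}$ and $O(e^{-c/\eta})\le\gamma^{900}$. So Proposition \ref{nf} provides the hypothesis of Theorem \ref{El}. \qed

\section{Period maps of mixed type}\label{s4}

\begin{theo}\label{pp}
Suppose that $t'(x)\ne0$ at every $x\in\T$ where $|t(x)|\le2$. Then $LE(\a,E,0)>0$ for all $(\a,E)$ in a neighborhood of $(r,E_0)$.
\end{theo}

\subsection{Complex circles}
In this section $\lambda(z)$ is an eigenvalue of $\Phi(z)$ of largest modulus. The spectral radius formula gives
\begin{equation}\label{per}
q\,LE(r,E_0,y)=\int_\T\log|\lambda(x+iy)|\,dx ,
\end{equation}
which is a continuous function of $y$.

\begin{lem}\label{cone}
Fix $y$, and suppose that $t(x+iy)\notin[-2,2]$ for all $x\in\T$. Then $(\a,E)\mapsto LE(\a,E,y)$ is continuous at $(r,E_0)$.
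\end{lem}

\begin{proof}
On this circle $|\lambda|>1$. Fix $\ep>0$ with $2\ep<\min|\lambda|-1$. Let $P_x$ and $Q_x$ be the spectral projections of $\Phi(x+iy)$ for $\lambda$ and $\lambda^{-1}$. They are continuous in $x$, so the norms $|v|_x=\max(\|P_xv\|,\|Q_xv\|)$ are uniformly equivalent to the usual one.

Put $x'=x+q\a$ and $v'=A^{(q)}_{\a,E}(x+iy)v$. If $(\a,E)$ is close to $(r,E_0)$, then for all $x$ and $v$,
$$\|P_{x'}v'-\lambda P_xv\|\le\ep|v|_x,\qquad\|Q_{x'}v'-\lambda^{-1}Q_xv\|\le\ep|v|_x .$$
Hence $|v'|_{x'}\le(|\lambda|+\ep)|v|_x$. If moreover $|v|_x=\|P_xv\|$, then
$$|v'|_{x'}=\|P_{x'}v'\|\ge(|\lambda|-\ep)|v|_x .$$
Iterating these bounds and integrating in $x$, we find that $q\,LE(\a,E,y)$ lies between $\int\log(|\lambda|-\ep)$ and $\int\log(|\lambda|+\ep)$.
\end{proof}

\subsection{Proof of Theorem \ref{pp}}
At a critical point of $t$ we have $|t|>2$, so $LE(r,E_0,0)>0$ by \eqref{per}.

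By compactness there is $\sigma>0$ such that each $x\in\T$ has $|t(x)|\ge2+\sigma$ or $|t'(x)|\ge\sigma$. Since $t(x+iy)=t(x)+iyt'(x)+O(y^2)$, for small $y>0$ the number $t(x+iy)$ either has modulus greater than $2$ or is not real. So Lemma \ref{cone} applies to all small $y>0$.

Fix $h>0$ such that $V$ is holomorphic near $|\Im z|\le h$. Let $C$ bound $LE(\a,E,h)$ for all $\a$ and all $|E-E_0|\le1$. For $0<y<h$, convexity and nonnegativity give
$$LE(\a,E,0)\ge LE(\a,E,y)-Cy/h .$$
At $(\a,E)=(r,E_0)$ the right side tends to $LE(r,E_0,0)>0$ as $y\to0$. Fix a small $y$ for which it is positive. By Lemma \ref{cone} it stays positive near $(r,E_0)$. \qed

\section{Coexistence of the two components}\label{s5}

Let $V$ be as in Theorem \ref{A}, and write $K=K(V)$. There are finitely many fractions $p/q$ to consider, so we may treat them one at a time. We may also assume that $p/q$ is in lowest terms, because reducing it preserves the conditions $q\ge2$ and $L(V)<1/q$.

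\subsection{The trace}
The translates of the support of $V$ by $0,1/q,\dots,(q-1)/q$ are disjoint. So $W(x)=\sum_{j=0}^{q-1}V(x+j/q)$ has range $[0,K]$, and $W'\ne0$ wherever $0<W<K$. At most one factor of the period map differs from $S_E$. By cyclicity of the trace, at energy $E$ we have
$$t=\tr\big(S_{E-W}S_E^{q-1}\big)=a(E)-b(E)W,$$
where $a$ and $b$ are the polynomials given by
$$a(2\cos\theta)=2\cos q\theta,\qquad b(2\cos\theta)=\frac{\sin q\theta}{\sin\theta}.$$

\subsection{The two energies}
Let $E_{ac}=2\cos\theta$, with $\theta$ slightly larger than $\pi/q$. Since $q\ge2$, $b$ is negative and close to $0$, while $a$ is slightly larger than $-2$. Therefore
\begin{equation}\label{c1}
|t|<2\ \text{ on }\T\qquad\text{at the energy }E_{ac}<2 .
\end{equation}

Next, $a(2)=2$, $b(2)=q$ and $qK>4$. So for $E_{pp}$ slightly larger than $2$ we have $a>2$, $b>0$ and $a-bK<-2$. Then $|t|\le2$ forces $0<W<K$. Therefore
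\begin{equation}\label{c2}
\min t<0<\max t,\quad t'\ne0\text{ where }|t|\le2,\qquad\text{at the energy }E_{pp}>2 .
\end{equation}

\subsection{Proof of Theorem \ref{A}}
For any potential, $t$ is a polynomial in its translates, so $t$ depends continuously on the potential in the $C^1$ topology. Conditions \eqref{c1} and \eqref{c2} are $C^1$-open. Hence there is $\ep>0$ such that they hold for every $\ti V\in\cP^\omega(V;1,\ep)$. Fix such a $\ti V$.

By Theorem \ref{ac} there is an open interval $I_{ac}\ni E_{ac}$ on which $\mu_{\ti V,\a,0}$ is ac for all $\a\in D_{p/q}(\eta)$, if $\eta$ is small. By Theorems \ref{pp} and \ref{BG} there is an open interval $I_{pp}\ni E_{pp}$ on which $\mu_{\ti V,\a,0}$ is pp for almost every $\a$ near $p/q$. Shrink the two intervals so that they are bounded and lie on opposite sides of $2$. By Lemma \ref{loc}, both are charged by $\mu_{\ti V,\a,0}$ for all $\a\in D_{p/q}(\eta)$, if $\eta$ is small. \qed

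\section{Proof of Theorem \ref{B}}

Here $r=0$ and $t=E-\ti V$. Let $J=[-3,K(V)+3]$. The range of $V$ has length greater than $4$. So by \eqref{per} and compactness, after decreasing $\ep<1$, there is $c>0$ such that
$$LE(0,E,0)\ge c\qquad\text{for all }E\in J\text{ and }\ti V\in\cP^\omega(V;s,\ep).$$
The spectra of all these potentials lie in the interior of $J$.

Approximate $f$ in $C^s$ by a polynomial $g$ with $g'>0$ on $[-1,1]$. Choose $0<h<c/(2\pi)$ so that $\Re g'>0$ on the filled ellipse $\{\cos2\pi z:|\Im z|\le h\}$. Put
$$\ti V(z)=g(w)+\frac{\sigma}{d-w}-\frac{\sigma}{d+w},\qquad w=\cos2\pi z,\quad d=\cosh2\pi h,$$
with $\sigma>0$ so small that $\ti V\in\cP^\omega(V;s,\ep)$.

For $0<y<h$, the imaginary part of each of the three terms at $z=x+iy$ has the sign of $\Im w$, which is the sign of $-\sin2\pi x$. As $y\to h$ we have $\ti V(iy)\to+\infty$ and $\ti V(\frac12+iy)\to-\infty$. So there are $0<y_1<y_2<h$ such that, for all $y\in[y_1,y_2]$ and $E\in J$, the curve $x\mapsto t(x+iy)$ avoids $[-2,2]$ and winds once around it.

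On this annulus $\lambda$ is holomorphic, and it has winding number $\pm1$ about $0$ because $t=\lambda+\lambda^{-1}$. Thus $\lambda=e^{\pm2\pi iz+\psi(z)}$ with $\psi$ periodic and holomorphic. By \eqref{per}, $LE(0,E,\cdot)$ is affine on $[y_1,y_2]$, with slope at most $2\pi$. Being even and convex, it is also at least $c$ everywhere. Now convexity gives
$$LE(\a,E,0)\ge LE(\a,E,y_1)-y_1\,\frac{LE(\a,E,y_2)-LE(\a,E,y_1)}{y_2-y_1}.$$
At $\a=0$ the right side is at least $c-2\pi y_1>0$ for all $E\in J$. By Lemma \ref{cone} and compactness, it is positive on $J$ for all $\a$ near $0$. Theorem \ref{BG} completes the proof. \qed

\appendix
\section{Proof of Theorem \ref{El}}

Fix the phase $x$, and write $H=H_{V,\a,x}$ and $\mu=\mu_{V,\a,x}$.

\subsection{Transfer matrices and spectral measure}
The next bound is essentially \cite[Lemma 2.5]{A-ac}, where it is derived from the subordinacy estimates of Jitomirskaya and Last. We give a direct proof.

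\begin{lem}\label{meas}
If $\|A^{(n)}_{\a,E}\|_0\le\Lambda$ for $0\le n\le1/\rho$, then $\mu([E-\rho,E+\rho])\le6\Lambda^2\rho$.
\end{lem}

\begin{proof}
By shifting the phase, it is enough to treat the spectral measure of $\delta_0$. Let $u=1_{[E-\rho,E+\rho]}(H)\delta_0$. The mass to be estimated is $u_0=\|u\|^2$, and $g=(H-E)u$ has $\|g\|\le\rho\|u\|$. The vectors $U_n=\binom{u_n}{u_{n-1}}$ satisfy $U_{n+1}=S_{E-V}(x+n\a)U_n+\binom{g_n}{0}$. Since $\sum\|U_n\|^2=2\|u\|^2$, some $n\in[0,1/\rho]$ has $\|U_n\|\le\sqrt{2\rho}\,\|u\|$. Solving backwards from this $n$ gives
$$\|u\|^2\le\|U_0\|\le\Lambda\big(\|U_n\|+\sqrt n\,\|g\|\big)\le(\sqrt2+1)\Lambda\sqrt\rho\,\|u\|.\qedhere$$
\end{proof}

\subsection{The inductive step}
\begin{lem}\label{kam}
Let $N$ be large, $M=N^{3/2}$ and $\a\in DC(1/N)$. Let $G\in\cG_{1/N}$ be $1$-periodic, and let $C\in SL(2,\R)$ satisfy $\|C\|\le2$ and $\|G-C\|_{1/N}\le N^{-900}$. Then there are $Z\in\cG_{1/M}$ and $C'\in SL(2,\R)$ with
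$$\|Z\|_{1/M}\le M^2,\qquad\|G^Z-C'\|_{1/M}\le M^{-900},$$
and one of the following holds:
\begin{itemize}
\item[(NR)] $\|Z-\Id\|_{1/M}\le1/M$ and $\|C'-C\|\le1/M$;
\item[(R)] $\|C'\mp\Id\|\le2M^{-40}$ for one of the two signs.
\end{itemize}
\end{lem}

\begin{proof}
All implied constants are absolute. Write $G=Ce^F$, where $F$ is traceless, real on $\R$, and $\|F\|_{1/N}=O(M^{-600})$. Let $F_0$ be the part of its Fourier series with $|k|\le M$. Then $\|F-F_0\|_{1/M}=O(e^{-\sqrt N})$, so we may replace $F$ by $F_0$. The Diophantine condition gives
\begin{equation}\label{dio}
|e^{2\pi il\a}-1|\ge M^{-3}\qquad\text{for }0<|l|\le2M .
\end{equation}

Call the step \emph{resonant} if $|\lambda^2-e^{2\pi ik\a}|<M^{-40}$ for some eigenvalue $\lambda$ of $C$ and some $0<|k|\le M$. If it is not resonant, put $Q=\Id$, $C_1=C$ and $F_1=F_0$.

If it is resonant, then $|\lambda^2-1|\ge M^{-3}/2$ by \eqref{dio}, while $\big||\lambda|^2-1\big|<M^{-40}$. So $\lambda$ is not real, and $C=PR_\theta P^{-1}$ with $P\in SL(2,\R)$. Changing the sign of $k$ if necessary, we may take $\lambda=e^{i\theta}$. Moreover,
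$$\|P\|^2=\|PR_{\pi/2}P^{-1}\|=\frac{\|C-\cos\theta\,\Id\|}{|\sin\theta|}=O(M^3).$$
Put $Q(z)=PR_{\pi kz}$. Then $(Ce^{F_0})^Q=C_1e^{F_1}$, with $C_1=R_{\theta-\pi k\a}$ and $F_1=Q^{-1}F_0Q$. The matrix $C_1$ is within $M^{-40}$ of $\pm\Id$.

In both cases $\|Q\|_{1/M}=O(M^{3/2})$, and $F_1$ is a $1$-periodic trigonometric polynomial of degree at most $2M$ with $\|F_1\|_{1/M}=O(M^{-597})$. Let $l\ne0$ be a frequency that occurs in $F_1$. The operator
$$X\mapsto e^{2\pi il\a}C_1^{-1}XC_1-X$$
on $sl(2,\C)$ has norm $O(1)$. Its three eigenvalues are $e^{2\pi il\a}\lambda_1^j-1$ for $j=0,\pm2$, where $\lambda_1$ is an eigenvalue of $C_1$. They have modulus at least $M^{-40}$. This follows from \eqref{dio} and the definition in the nonresonant case, and from \eqref{dio} and $|\lambda_1^{\pm2}-1|<M^{-40}$ in the resonant case. By Cramer's rule the inverse operator has norm $O(M^{120})$.

We can therefore solve
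$$C_1^{-1}Y(\cdot+\a)C_1-Y=F_1-\hat F_1(0)$$
by a real traceless trigonometric polynomial $Y$ with $\|Y\|_{1/M}=O(M^{1+120-597})=O(M^{-476})$. The first order terms then cancel, and on $|\Im z|\le1/M$,
$$(C_1e^{F_1})^{e^Y}=C_1e^{\hat F_1(0)}+O(M^{-952}).$$
Take $Z=Qe^Y$ and $C'=C_1e^{\hat F_1(0)}$. Then (R) holds if the step is resonant, and (NR) holds if it is not.
\end{proof}

Put $N_0=1/\gamma$ and $N_j=N_{j-1}^{3/2}$. For each $E\in I$, start from the given $B_0=B$ and $C_0=R_\theta$, and apply Lemma \ref{kam} repeatedly. The bound $\|C_j\|\le2$ persists, because $\sum1/N_j$ is small and a resonant step brings $C_j$ close to $\pm\Id$. We obtain $B_j=B_0Z_1\cdots Z_j$ with
$$\|B_j\|_{1/N_j}\le\prod_{i=0}^jN_i^2\le N_j^6,\qquad\|S_{E-V}^{B_j}-C_j\|_{1/N_j}\le N_j^{-900}.$$

\subsection{Counting resonant energies}
Constants may now depend on $V$ and $I$. Consider the bounded self-adjoint operators
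$$\cH^\pm\psi=\pm\big(\psi(\cdot+\a)+\psi(\cdot-\a)\big)+V\psi\qquad\text{on }L^2(\R/2\Z),$$
where the measure is normalized. Let $\mathcal R_j$ be the set of $E\in I$ whose $j$-th step is resonant. Take $E\in\mathcal R_j$ and write $M=N_j$. Then $S_{E-V}^{B_j}=\pm\Id+O(M^{-40})$ on $\R$. This has two consequences.

First,
\begin{equation}\label{grow}
\|A^{(n)}_{\a,E}\|_0=O(M^{12})\qquad\text{for }0\le n\le M^{40}.
\end{equation}

Second, the first column $U=\binom\psi\chi$ of $B_j$ satisfies
$$S_{E-V}U=\pm U(\cdot+\a)+O(M^{-34}),$$
and $\|U\|\ge M^{-6}$ pointwise because $\det B_j=1$. The second row gives $\chi=\pm\psi(\cdot-\a)+O(M^{-34})$. Hence, for large $j$,
$$\|\psi\|_{L^2}\ge M^{-6}/2,\qquad\|(\cH^\pm-E)\psi\|_{L^2}=O(M^{-34}).$$
Since $\|\psi\|_{1/M}\le M^6$, projecting $\psi$ onto the span of the functions $e^{\pi ikx}$ with $|k|\le M^2$ changes it by $O(e^{-M})$. So $E$ is within $O(M^{-28})$ of an eigenvalue of the compression of $\cH^+$ or $\cH^-$ to this span.

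These two self-adjoint matrices do not depend on $E$, and they have $O(M^2)$ eigenvalues. Thus $\mathcal R_j$ is covered by $O(M^2)$ intervals of length $O(M^{-28})$, each of which meets $\mathcal R_j$. By \eqref{grow} and Lemma \ref{meas}, their total $\mu$-measure is
$$O(M^2\cdot M^{24}\cdot M^{-28})=O(N_j^{-2}).$$
By the Borel--Cantelli lemma, $\mu$-almost every $E\in I$ has only finitely many resonant steps.

\subsection{Conclusion}
For such an $E$, (NR) shows that $B_j$ converges uniformly on $\R$ to some $B_\infty$, and that $S_{E-V}^{B_\infty}=C_\infty$ is constant. The solutions of $Hu=Eu$ are then given by
$$\binom{u_n}{u_{n-1}}=B_\infty(x+n\a)C_\infty^nv,\qquad v\in\C^2 .$$

If $|\tr C_\infty|>2$, every nonzero solution grows exponentially in at least one direction. These energies form a $\mu$-null set, since by Schnol's theorem $\mu$-almost every energy has a nonzero polynomially bounded solution.

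If $|\tr C_\infty|=2$, choose $v\ne0$ with $C_\infty v=\pm v$. The first component of $B_\infty v$ is an eigenfunction of $\cH^\pm$ with eigenvalue $E$, so there are only countably many such energies. None of them is an atom of $\mu$, because no nonzero solution tends to $0$.

So for $\mu$-almost every $E\in I$ the matrix $C_\infty$ is elliptic, and $E$ belongs to one of the closed sets
$$\{E:\ \|A^{(n)}_{\a,E}\|_0\le\Lambda\text{ for all }n\ge0\},\qquad\Lambda\in\N .$$
By Lemma \ref{meas}, an interval of length $\rho$ that meets this set has $\mu$-measure at most $6\Lambda^2\rho$. Hence $\mu$ is ac on each of these sets, and therefore on $I$. \qed

\end{document}
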